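\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\epsi}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{quotedtheorem}{Theorem}
\renewcommand{\thequotedtheorem}{\Alph{quotedtheorem}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[The Swanepoel--Villa bound]{A short proof of the Swanepoel--Villa bound for equilateral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 52A21, 52C17}

\begin{abstract}
We give a short proof of the theorem of Swanepoel and Villa that every normed space of dimension $n$ contains $e^{c\sqrt{\log n}}$ equidistant points, and obtain $c=1/14$. The only results quoted are Brouwer's fixed point theorem and the Sudakov--Fernique inequality. The theorems of Alon--Milman, Dvoretzky--Milman and Brass--Dekster, on which the original proof rests, are not needed. The same fixed point argument covers spaces close to $\ell_\infty^n$ or to $\ell_p^n$.
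\end{abstract}
\maketitle

\section{Notation}
The letter $X$ stands for a real normed space of dimension $n\geq1$, with norm $\norm{\cdot}$. A set is \emph{equilateral} if its distinct points are all at the same distance from one another, and $e(X)$ is the maximum cardinality of such a set in $X$. We write $\abs{\cdot}$ for the Euclidean norm, $e_i$ for the standard unit vectors, and $d(X,Y)$ for the Banach--Mazur distance. A \emph{signed sum} of $v_1,\dots,v_m$ is a vector of the form $\sum_i\pm v_i$. By $g$ we mean a standard Gaussian vector in whichever Euclidean space the context requires. Logarithms are natural.

\section{The main theorem}
The inequality $e(X)\geq n+1$ is a long-standing conjecture. It was proved for $n\leq3$ by Petty \cite{Petty} and for $n=4$ by Makeev \cite{Makeev}. The case $n=5$ is treated in a preprint of Yang \cite{Yang}, who also reports an independent proof by Chalmers. In arbitrary dimension, Brass \cite{Brass} and Dekster \cite{Dekster} verified the conjecture for spaces near $\ell_2^n$, and Swanepoel and Villa \cite{SV} for spaces near $\ell_\infty^n$. Combining these two cases with the Alon--Milman dichotomy \cite{AM} and Milman's form of Dvoretzky's theorem \cite{Milman}, Swanepoel and Villa obtained the following, with an unspecified constant in place of $1/14$.

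\begin{theorem}\label{main}
Every $n$-dimensional normed space $X$ satisfies
\[ e(X)\geq \exp\bigl(\tfrac1{14}\sqrt{\log n}\bigr). \]
\end{theorem}

Instead of constructing almost isometric copies of $\ell_2^k$ or $\ell_\infty^k$, we estimate one number, the Gaussian mean of the norm, from above and from below. Both estimates use the following standard inequality (see \cite[\S7.2]{Vershynin}).

\begin{quotedtheorem}[Sudakov--Fernique]\label{sf}
Let $(x_\theta)$ and $(y_\theta)$ be bounded families with the same index set, each lying in a finite-dimensional Euclidean space. If $\abs{x_\theta-x_{\theta'}}\leq\abs{y_\theta-y_{\theta'}}$ for all $\theta,\theta'$, then $\E\sup_\theta\ip{g}{x_\theta}\leq\E\sup_\theta\ip{g}{y_\theta}$.
\end{quotedtheorem}

Both also use the next criterion, whose proof closes this section. It is a coordinate-free version of the fixed point construction in \cite{SV}.

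\begin{theorem}\label{crit}
Let $v_1,\dots,v_m\in X$ and $\delta,r>0$. Suppose that
\[ \norm{v_i-v_j+u}\leq r\leq\norm{(1+\delta)v_i-v_j+u} \]
whenever $i<j$ and $u=\sum_{l\neq i,j}a_lv_l$ with all $\abs{a_l}\leq\delta$. Then $e(X)\geq m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=e(X)+1\geq3$, so that no $m$ vectors of $X$ satisfy the hypothesis of Theorem~\ref{crit}. Among the operators $\ell_2^n\to X$ of norm at most $1$, take one that maximizes the absolute value of the determinant, and use it to identify $X$ with $\R^n$. Then $\norm{x}\leq\abs{x}$ for all $x$, so the dual unit ball $F\subset\R^n$ lies in the Euclidean unit ball. Let
\[ \gamma=\E\norm{g}=\E\max_{f\in F}\ip{g}{f}. \]

\smallskip
\emph{The upper bound for $\gamma$.}
Let $\delta=1/(2m)$. The vectors $y_{ij}=(1+\delta)e_i-e_j$ in $\ell_2^m$, $i<j$, have a common length $b\geq\sqrt2(1+\delta/2)$. We claim that every operator $T:\ell_2^m\to X$ satisfies
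\begin{equation}\label{gap}
\norm{Ty_{ij}}\leq(1-\delta/16)\,b\,\norm{T}\quad\text{for some $i<j$.}
\end{equation}
Suppose that $T$ does not. Normalize it so that $\norm{T}=1$, and set $v_i=Te_i$. Each $u$ in Theorem~\ref{crit} equals $Ta$ for some $a\perp e_i,e_j$ with $\abs{a}^2\leq m\delta^2=\delta/2$. If $y$ is $e_i-e_j$ or $y_{ij}$, then $\abs{y}^2\geq2$, whence
\[ \norm{Ty\pm u}\leq\sqrt{\abs{y}^2+\delta/2}\leq(1+\delta/8)\abs{y}. \]
Thus $\norm{v_i-v_j+u}\leq r:=\sqrt2(1+\delta/8)$, while
\[ \norm{Ty_{ij}+u}\geq2\norm{Ty_{ij}}-\norm{Ty_{ij}-u}\geq(1-\delta/4)\,b\geq r. \]
This is the hypothesis of Theorem~\ref{crit}, and the contradiction proves \eqref{gap}.

Now let $T$ be an $n\times m$ matrix of independent standard Gaussian entries. Its norm is the maximum of $\ip{T}{f\otimes z}$ over $f\in F$ and unit vectors $z\in\ell_2^m$. For two such pairs,
\[ \abs{f\otimes z-f'\otimes z'}^2=\abs{f-f'}^2+\ip{f}{f'}\abs{z-z'}^2\leq\abs{(f,z)-(f',z')}^2, \]
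so Theorem~\ref{sf} gives Chevet's estimate \cite{Chevet}, $\E\norm{T}\leq\gamma+\sqrt m$. Also $\E\norm{Ty_{ij}}=b\gamma$. The differences $\norm{T}-\norm{Ty_{ij}}/b$ are nonnegative, and by \eqref{gap} one of them is at least $\norm{T}/(32m)$. Summing them and taking expectations, we find
\begin{equation}\label{upper}
\gamma\leq\E\norm{T}\leq32m\binom m2\bigl(\E\norm{T}-\gamma\bigr)\leq16m^{7/2}.
\end{equation}

\smallskip
\emph{The lower bound for $\gamma$.}
Any vectors $v_1,\dots,v_m$ of norm at least $\rho>0$ have a signed sum of norm at least $r:=3\rho/2$. Otherwise, by convexity, $\norm{v_i\pm(v_j-u)}\leq r$ for every $u$ allowed in Theorem~\ref{crit} with $\delta=1$. Then
\[ \norm{2v_i-v_j+u}\geq3\norm{v_i}-\norm{v_i+v_j-u}\geq r, \]
and the hypothesis of that theorem would hold. Splitting into $m$ equal blocks and using induction on $t$, as in James's argument \cite{James}, we conclude that
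\begin{equation}\label{signs}
\text{any $m^t$ vectors of norm $\geq\rho$ have a signed sum of norm $\geq(3/2)^t\rho$.}
\end{equation}

Let $t\geq1$ and $k=m^t$, and suppose that $n\geq2k^2$. Following Dvoretzky and Rogers \cite{DR}, observe that each subspace $H$ with $\dim H\geq n/2$ contains a vector $w$ with $\abs{w}=1$ and $\norm{w}\geq1/4$. If not, the map $x+y\mapsto2x+\frac23y$, where $x\in H$ and $y\perp H$, would satisfy $\norm{2x+\frac23y}\leq\frac12\abs{x}+\frac23\abs{y}\leq\abs{x+y}$ and have determinant at least $(4/3)^{n/2}>1$, contrary to maximality. Hence we can successively choose $k^2$ orthonormal vectors $w_l$ with $\norm{w_l}\geq1/4$. Index them by the cells $l$ of a $k\times k$ array, and define
\[ \fhi(f)=\bigl(\abs{\ip{f}{w_l}}\bigr)_l\in\R^{k\times k}\qquad(f\in F). \]
By Bessel's inequality, $\fhi$ is $1$-Lipschitz and $\abs{\fhi(f)}\leq1$, so $\ip{\one}{\fhi(f)}\leq k$ for the all-ones array $\one$. For each set $A$ of $k$ cells, \eqref{signs} provides some $f_A\in F$ with $\ip{\one_A}{\fhi(f_A)}\geq s:=\frac14(3/2)^t$.

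Take $g\in\R^{k\times k}$, and let $A$ consist of the cells that hold its $k$ row maxima. By symmetry, given $A$, each row maximum has the same mean $\mu$, and all other entries have a common mean. The latter is $-\mu/(k-1)$, since row sums have mean zero. In other words,
\[ \E[g\mid A]=\alpha\bigl(\one_A-\tfrac1k\one\bigr),\qquad\alpha=\tfrac{k}{k-1}\,\mu. \]
Here $\alpha>1/2$, because the maximum of two independent standard Gaussians already has mean $1/\sqrt\pi$. Applying Theorem~\ref{sf} to the families $(\fhi(f))_{f\in F}$ and $(f)_{f\in F}$, and then conditioning on $A$, we get
\begin{equation}\label{lower}
\gamma\geq\E\ip{g}{\fhi(f_A)}=\alpha\,\E\ip{\one_A-\tfrac1k\one}{\fhi(f_A)}\geq\alpha(s-1).
\end{equation}

\smallskip
\emph{Comparing the bounds.}
By \eqref{upper} and \eqref{lower}, $n\geq2m^{2t}$ implies
\[ (3/2)^t\leq8\gamma+4\leq132\,m^{7/2}<m^8. \]
This is false for $t=\lceil20\log m\rceil$, so $n<2m^{2t}$ for this $t$. Since $3\leq m\leq e(X)^2$, it follows that $\log n\leq43(\log m)^2\leq(14\log e(X))^2$.
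\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
For $\epsi=(\epsi_{ij})_{i<j}$ in the cube $Q=[0,\delta]^{\binom m2}$, consider the points
\[ p_j=-v_j+\sum_{l<j}\epsi_{lj}v_l\qquad(1\leq j\leq m). \]
If $i<j$, then $p_j-p_i=(1+\epsi_{ij})v_i-v_j+u$ with $u$ as in the statement. The continuous function $h_{ij}(\epsi)=r-\norm{p_j-p_i}$ is therefore nonnegative where $\epsi_{ij}=0$ and nonpositive where $\epsi_{ij}=\delta$. By Brouwer's theorem, the map sending $\epsi$ to the point of $Q$ nearest to $\epsi+h(\epsi)$ has a fixed point. There $h_{ij}>0$ would force $\epsi_{ij}=\delta$, and $h_{ij}<0$ would force $\epsi_{ij}=0$. Both are impossible, so all the distances $\norm{p_j-p_i}$ equal $r$.
\end{proof}

\section{Spaces near $\ell_\infty^n$ and $\ell_p^n$}
The other two results of \cite{SV} follow by substitution in Theorem~\ref{crit}. The first appears there with $3/2$ in place of $2$; the improvement is due to Averkov \cite{Averkov}.

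\begin{theorem}\label{near}
If $d(X,\ell_\infty^n)\leq2$, then $e(X)\geq n+1$. If $n>2$, $1<p<\infty$, and
\[ d(X,\ell_p^n)\leq R:=\left(\frac{1+(1+\theta)^p}{2+(n-2)\theta^p}\right)^{1/p} \]
for some $\theta>0$, then $e(X)\geq n$.
\end{theorem}

\begin{proof}
In the first case choose coordinates in which $\norm{x}_\infty\leq\norm{x}\leq2\norm{x}_\infty$, and apply Theorem~\ref{crit} to $e_1,\dots,e_n,0$ with $\delta=1$ and $r=2$. In the second choose them so that $\norm{x}_p/R\leq\norm{x}\leq\norm{x}_p$, and apply it to $e_1,\dots,e_n$ with $\delta=\theta$ and $r=(2+(n-2)\theta^p)^{1/p}$.
\end{proof}

\section{Concluding remarks}
The idea of playing a large Gaussian or Rademacher mean against the presence of $\ell_\infty^k$ belongs to Alon and Milman \cite{AM}; Schechtman's lectures \cite{Schechtman} explain it together with the lemmas of Dvoretzky--Rogers and James. The proof of \eqref{lower} is a variant of the random selection by which Talagrand \cite{Talagrand} simplified \cite{AM}, with the selected set read off from the Gaussian vector itself. The points $p_j$ are those of Swanepoel and Villa, the use of Brouwer's theorem for this problem goes back to Brass and Dekster, and the form used above is the Poincar\'e--Miranda theorem.

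The saving comes from how little Theorem~\ref{crit} requires. On the Euclidean side it needs only an operator that nearly attains its norm at $\binom m2$ prescribed vectors, and this can be had from a single expectation. Concentration of measure, nets, the second passage to a Euclidean subspace in \cite{SV}, and the separate argument of Brass and Dekster all drop out. On the $\ell_\infty$ side it needs only a bound on signed sums, so no isomorphic embedding has to be extracted.

The order of the bound is the same as in \cite{SV}. Each factor $3/2$ gained in \eqref{signs} costs a factor $m^2$ in dimension, and the number of such factors needed to exceed \eqref{upper} is of order $\log m$. We do not know whether $e(X)\geq n^c$ holds for some absolute $c>0$.

\end{document}
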